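# A Non-uniform Normal State That Preempts Pair Condensation in a Strong Effective Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the normal state of a three-dimensional attractive Fermi gas in the lowest Landau level, within Gor'kov theory completed by the Hartree field. At every attraction, chemical potential and temperature, the best unpaired state is either uniform or an explicit elliptic density wave along the field. We prove that every Abrikosov lattice, of any shape and with any modulation along the field, has a strictly higher grand potential. The inverse pair $t$-matrix of this state is non-negative in every mode. A non-uniform normal state therefore does form, but it preempts condensation into a vortex lattice instead of enabling it. The proof is a sum rule for the Lyapunov exponents of the Bogoliubov–de Gennes equation.

---

What is the normal state of an attractive Fermi gas that an effective magnetic field confines to the lowest Landau level (LLL)? Gor'kov theory predicts an Abrikosov lattice at low temperature [1,2]. Yet pairs in a Landau level disperse only along the field, which obstructs their condensation [3]. Scherpelz, Wulin, Levin and Rajagopal [4,5] proposed that non-condensed pairs occupy distorted Abrikosov lattices, and that the resulting non-uniform normal state restores condensation. The form of the non-uniformity was an ansatz. The Hartree field, which is of the same order in the coupling as the pair field, was omitted.

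The density channel is known to matter. The closest earlier work is by Möller and Cooper [6]. They integrated the weak-coupling parquet equations numerically and found that a density wave along the field is the leading instability in a single Landau level. The spinless problem has been treated by similar methods [7,8]. These calculations do not compare ordered states at finite amplitude, and they do not reach the strong attraction at which preformed pairs are expected. In one dimension and without pairing, Belokolos [9] showed that a one-gap potential solves the self-consistent density-wave problem.

Here we make the finite-amplitude comparison analytically, for all couplings, densities and temperatures. Our main tool is a new inequality for the one-dimensional Bogoliubov–de Gennes (BdG) operator: no pair field improves on the best one-gap potential. Our theorem concerns Hartree–Fock–Bogoliubov theory in the LLL. The paired states that it covers are listed under Results, and they include all the lattices of Ref. [4].

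**Completing the Gor'kov Equations**

We set $\hbar=2m=k_B=1$ and write $\mathbf r=(\mathbf x,z)$, with $z$ along the field. The flux density is $n_\phi=1/2\pi l^2$, the contact attraction has strength $g>0$, and $c=gn_\phi$.

In a spin-singlet Gaussian state the interaction energy density is $-g(n^2+|a|^2)$, where $n$ is the density per spin and $a$ is the pair amplitude. We write $-gn^2=\min_U(2Un+U^2/g)$ and treat $a$ in the same way. The variational problem is then to minimize
$$
\Omega[U,\Delta]=\Phi+\frac{\langle U^2+|\Delta|^2\rangle}{c},\qquad
D=\begin{pmatrix}-\partial_z^2-\mu+\hat U&\hat\Delta\\ \hat\Delta^\dagger&\partial_z^2+\mu-\hat U^T\end{pmatrix}. \tag{1}
$$
Here $\Phi$ is the grand potential of free quasiparticles with BdG operator $D$. Hats denote LLL matrix elements and brackets denote spatial averages. All potentials are per flux quantum and unit length. Fields are smooth and periodic, up to magnetic translations, with an arbitrarily large cell. We take $T=1/\beta>0$.

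Let $P(\mathbf x,\mathbf x')$ be the Gaussian kernel of the LLL projector. The Fourier transform of $|P|^2$ is $n_\phi e^{-q^2l^2/2}$. The kernel $P(\mathbf x,\mathbf x')^2$ is $n_\phi/2$ times the LLL projector for pairs. With tr the trace per flux quantum, it follows that
$$
\langle U^2+|\Delta|^2\rangle\ \ge\ \langle \mathrm{tr}(\hat U^2+2\hat\Delta^\dagger\hat\Delta)\rangle . \tag{2}
$$
Equality requires that $U$ be independent of $\mathbf x$.

This leads us to the one-dimensional functional
$$
F[W,\Delta]=\Phi[W,\Delta]+\frac{\langle (W+\mu)^2+2|\Delta|^2\rangle}{c},\qquad
D=\begin{pmatrix}h&\Delta\\ \bar\Delta&-h\end{pmatrix}, \tag{3}
$$
where $h=-\partial_z^2+W(z)$ and $W=U-\mu$.

The factor 2 makes the competition very close. About a uniform state with dispersion $\xi=k^2-k_F^2$, the quadratic terms are $(1/c-\chi_{\rm d})\langle\delta W^2\rangle$ and $(2/c-\chi_{\rm p})|\Delta|^2$. Let $n(E)=1/(e^{\beta E}+1)$. Since the principal value of $\int dk/\xi$ vanishes,
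$$
\chi_{\rm d}(2k_F)=-{\rm P}\!\!\int\!\frac{dk}{2\pi}\frac{n(\xi)}{2\xi}=\frac12\int\!\frac{dk}{2\pi}\frac{\tanh(\beta\xi/2)}{2\xi}=\frac{\chi_{\rm p}}2 .
$$
The pair mode and the $2k_F$ density mode thus become unstable at exactly the same temperature.

**Characterizing Pairs by Lyapunov Exponents**

For complex $E=t+iy$, the equation $D\psi=E\psi$ of Eq. (3) has four Floquet multipliers. Let $\gamma_1\ge\dots\ge\gamma_4$ be the logarithms of their moduli divided by the period, and let $L=\gamma_1+\gamma_2$. We need three properties.

(i) The functions $\gamma_1$ and $L$ are continuous and subharmonic, because each is the logarithm of the spectral radius of an entire matrix function [10]. Off the real axis no multiplier has modulus one, and two lie outside the unit circle. Hence $\gamma_2\ge0$ everywhere and $L$ is harmonic off the real axis. Up to a constant, $L$ is $\ln|\det(D-E)|$ per unit length. The measures $\nu_1=\nabla^2\gamma_1/2\pi$ and $\nu_L=\nabla^2L/2\pi$ are positive, and $\nu_L$ is supported on the real axis.

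(ii) The antilinear map $(\psi_1,\psi_2)\to(-\bar\psi_2,\bar\psi_1)$ takes solutions at $E$ to solutions at $-\bar E$. Thus $\gamma_j(-\bar E)=\gamma_j(E)$. The map squares to $-1$, so on the imaginary axis each exponent has even multiplicity. There $\gamma_1=\gamma_2=L/2$. We can therefore define a continuous non-negative function
$$
u(E)=\gamma_2(E)\ \ (t\ge0),\qquad u(E)=\gamma_1(E)\ \ (t\le0).
$$

(iii) Let $\kappa=\sqrt{-E}$ with ${\rm Re}\,\kappa\ge0$. Uniformly in direction,
$$
u={\rm Re}\Big(\kappa+\frac{M_1}{2\kappa}-\frac{M_2}{8\kappa^3}\Big)+O(|E|^{-2}),\qquad M_1=\langle W\rangle,\quad M_2=\langle W^2+2|\Delta|^2\rangle . \tag{4}
$$

To derive Eq. (4), note that the free exponents $\pm\kappa,\pm i\kappa$ are at least $|\kappa|$ apart. The usual periodic WKB transformations therefore reduce the system to a constant diagonal one, to any order in $1/\kappa$. A remainder of norm $\epsilon$ shifts the $\gamma_j$ by $O(\epsilon)$.

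On the particle branch $\psi_2\simeq\bar\Delta\psi_1/2E$, so $\psi_1$ sees the potential $V=W-|\Delta|^2/2\kappa^2+O(\kappa^{-3})$. The Riccati expansion gives the exponent $\kappa+\langle V\rangle/2\kappa-\langle V^2\rangle/8\kappa^3+O(\kappa^{-4})$. The hole branch follows from $E\to-E$. At large $|E|$ the particle branch has the larger real part for $t<0$ and the smaller one for $t>0$, which proves Eq. (4).

The combination $M_2$ is the one that appears in Eq. (3). It is familiar as a conserved quantity of the Hirota–Satsuma equations [11], although we do not use their integrability.

Let $\Phi_0(a)$ be the value of $\Phi$ for $W=a$ and $\Delta=0$. The Matsubara formula reads
$$
\Phi=\Phi_0(M_1)-T\sum_\omega\big[L(i\omega)-2\,{\rm Re}\sqrt{M_1-i\omega}\,\big].
$$
Expanding $\Phi_0$ about zero with the same formula gives
$$
F=\alpha_0+\alpha_1M_1+\frac{M_2}{c}-2T\sum_\omega\Big[u-{\rm Re}\Big(\kappa+\frac{M_1}{2\kappa}\Big)\Big]_{E=i\omega}, \tag{5}
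$$
with $\alpha_0=\Phi_0(0)+\mu^2/c$ and $\alpha_1=\Phi_0'(0)+2\mu/c$. So $F=F[u]$ is an affine function of $u$. When $\Delta=0$, Eqs. (4) and (5) also hold with $u$ the ordinary Lyapunov exponent of $h$.

**Comparison Function of a Density Wave**

For any $e_0<e_1<e_2$, the Lamé potential
$$
W=e_0+e_1-e_2+2m\lambda^2\,{\rm sn}^2(\lambda z|m),\qquad \lambda^2=e_2-e_0,\quad m=\frac{e_2-e_1}{e_2-e_0}, \tag{6}
$$
has spectrum $S=[e_0,e_1]\cup[e_2,\infty)$ [12]. We include the constants, with $S=[a,\infty)$, in this family. Write $F_S$ for the value of $F$, $u_S$ for the Lyapunov exponent, and $\nu_S=\nabla^2u_S/2\pi$ for the density of states. The function $u_S$ vanishes on $S$ and is positive and harmonic elsewhere.

Following the standard approach to potential theory in an external field [13], we associate with $S$ the function
$$
s(E)=-2T\ln|1+e^{-\beta E}|-g_0(E)+\frac{16}{3c}\,g_1(E)+Bu_S(E). \tag{7}
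$$
Here $g_0$ is the bounded harmonic function off $S$ that equals the first term on $S$. The function $g_1$ is harmonic off $S$, vanishes on $S$, and equals ${\rm Re}\,\kappa^3+O(|E|^{1/2})$.

For a half-line, $g_1={\rm Re}(a-E)^{3/2}$. Otherwise $g_1={\rm Re}\int_{e_0}^E Q\,dE'/\varrho$, where $\varrho=\prod_j\sqrt{e_j-E}$ and $Q=-\frac32E^2+\cdots$ is a real quadratic for which the integral across the gap vanishes.

Then $s(\bar E)=s(E)$, $s=0$ on $S$, and
$$
\nabla^2s=-4\pi T\sum_\omega\delta^2(E-i\omega)-2\pi w(t)\,\delta(y).
$$
This defines a density $w$ on $S$, of as yet unknown sign.

Let $\chi_R=\chi(|E|/R)$ be a smooth decreasing cutoff, equal to 1 for $|E|<R$ and to 0 for $|E|>2R$. We claim that $B$ can be chosen so that every continuous $u$ obeying Eq. (4) satisfies
$$
F[u]-F_S=\lim_{R\to\infty}J_R[u],\qquad J_R[u]=\frac1{2\pi}\int u\,\nabla^2(\chi_Rs)\,d^2E+\int_S\chi_R\,w\,u\,dt . \tag{8}
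$$

To prove this, put $v=u-u_S$. Since $J_R[u_S]=0$,
$$
J_R[u]=-2T\sum_\omega(\chi_Rv)(i\omega)+\frac1{2\pi}\int v\,(2\nabla\chi_R\cdot\nabla s+s\nabla^2\chi_R)\,d^2E .
$$
We insert Eq. (4) for $v$ in the last integral, with coefficients $\delta M_1$ and $\delta M_2$. Averaged over the annulus $R<|E|<2R$, the difference $s-(16/3c)\,{\rm Re}\,\kappa^3$ is $O(R)$ and its gradient is $O(1)$. The remainder in Eq. (4) therefore contributes $O(R^{-1/2})$.

Green's formula in the plane slit along the positive axis gives
$$
\frac1{2\pi}\int {\rm Re}\,\kappa^{-j}\,(2\nabla\chi_R\cdot\nabla+\nabla^2\chi_R)\,{\rm Re}\,\kappa^{j}\,d^2E=-\frac j2,\qquad j=1,3 .
$$
Hence the $\delta M_2$ term tends to $\delta M_2/c$. Comparing with Eq. (5), we obtain
$$
J_R[u]=F[u]-F_S+b_R\,\delta M_1+o(1),
$$
where $b_R$ does not depend on $u$.

Now take $u$ to be the exponent of a constant potential with $\delta M_1\ne0$. Both $s$ and $u$ vanish far out on the positive axis, so $J_R[u]$ is constant for large $R$. Thus $b_R$ converges. By the case $j=1$ above, $B$ enters its limit as $-B/4$. We choose $B$ so that the limit is zero, which proves Eq. (8).

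For another member $S'$ of the family, Eq. (8) becomes
$$
F_{S'}-F_S=\int s\,d\nu_{S'}+\int_S w\,u_{S'}\,dt . \tag{9}
$$

**Choosing the Density Wave**

We next show that $F_S$ attains a minimum $F_*$, and that at the minimum
$$
s\ge0\ \text{ on the real axis},\qquad w\ge0\ \text{ on }S. \tag{10}
$$

*Existence.* The Lieb–Thirring inequality [14] bounds the sum of the negative eigenvalues of $-\partial_z^2+V$ by $C\int|V|^{3/2}$. It gives $\Phi[W,0]\ge-C(1+\langle|W|^{3/2}\rangle)$. So $\langle W^2\rangle$ is bounded along a minimizing sequence, and the minimum over constants is attained.

The variance of Eq. (6) is comparable to $m^2\lambda^4/K(m)$, with $K$ the complete elliptic integral. If $(\lambda,m)$ stays in a compact subset of $(0,\infty)\times(0,1)$, a subsequence converges. Otherwise we pass to a subsequence of one of two kinds.

- If $m$ stays away from 1, then $m\lambda^2$ is bounded and $m\lambda\to0$. We have $W-\langle W\rangle=Y'$ with $|Y|\le Cm\lambda$, and $-\partial_z^2+Y'\ge-(1-\epsilon)\partial_z^2-Y^2/\epsilon$.
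- If $m\to1$, then $W$ is a constant plus the wells $-2m\lambda^2{\rm cn}^2$. Their mean $3/2$ power is $O(\lambda^3/K)$, which tends to zero because $\lambda^4/K$ is bounded and $K\to\infty$. The Lieb–Thirring bound applies to the wells after we borrow a fraction $\epsilon$ of the kinetic energy.

In both cases $\liminf(\Phi[W,0]-\Phi_0(\langle W\rangle))\ge0$. Since $\langle(W+\mu)^2\rangle\ge(\langle W\rangle+\mu)^2$, a constant then attains the infimum.

*Positivity for a half-line.* Suppose that the minimizer is $S=[a,\infty)$. If $w<0$ on an interval, we open a gap there. If $s<0$ on an interval below $a$, we add a band there. Either move stays in the family and lowers $F$ by Eq. (9). So Eq. (10) holds.

*Positivity with a gap.* Near an edge $e_j$, the function $s$ is harmonic in a slit disk and vanishes on the slit. Hence
$$
s=\sigma\,{\rm Re}\sqrt{\pm(E-e_j)}+O(|E-e_j|^{3/2}).
$$
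If $\sigma<0$, then $s<0$ just outside the band, and extending the band lowers $F$. If $\sigma>0$, then $w<0$ just inside, and shrinking the band lowers $F$. So $\sigma=0$ at all three edges.

It follows that $\Psi=(\partial_ts-i\partial_ys)/\varrho$ is real and regular on the whole real axis. On the bands, $\varrho(t+i0)=-i\eta|\varrho|$, with $\eta=1$ on the lower band and $\eta=-1$ on the upper one.

The first term of Eq. (7) contributes $2n(E)/\varrho$ to $\Psi$. The rest of $\Psi$ is analytic off $S$, vanishes at infinity, and must cancel the jump of that contribution. Cauchy's formula, applied to this rest and to $1/\varrho$, gives
$$
\Psi(E)=\frac2\pi\int_S\frac{n(E)-n(t)}{t-E}\,\frac{\eta\,dt}{|\varrho(t)|}
=\frac{1}{\pi\cosh\frac{\beta E}2}\int_S\frac{k(t-E)}{\cosh\frac{\beta t}2}\,\frac{\eta\,dt}{|\varrho(t)|}, \tag{11}
$$
where $k(t)=\sinh(\beta t/2)/t$.

The function $k(t)=\frac12\int_{-\beta/2}^{\beta/2}e^{pt}dp$ is strictly log-convex. Fix $t_0$ in the gap. For real $E$, the ratio $k(t-E)/k(t_0-E)$ increases with $E$ when $t<t_0$ and decreases when $t>t_0$. Thus $\Psi(E)\cosh(\beta E/2)/k(t_0-E)$ is strictly increasing. So $\Psi$ changes sign at most once, from negative to positive.

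In the gap $s'=-|\varrho|\Psi$, and $s$ vanishes at both ends. The sign change therefore occurs in the gap, and $s>0$ there. Below $e_0$ we have $s'=|\varrho|\Psi<0$, so $s>0$. On the bands, $\pi w=-\eta|\varrho|\Psi\ge0$. This proves Eq. (10).

**Excluding Pairs in One Dimension**

From now on $S$ is the minimizer. In the right half-plane define
$$
d(E)=s(-\bar E)-s(E).
$$
The Matsubara singularities cancel in $d$, and $d=0$ on the imaginary axis. On $S$ we have $d(t)=s(-t)\ge0$. Off $S$, $d$ is superharmonic because $w\ge0$.

In each open quadrant $d$ is harmonic and $O(|E|^{3/2})$, and it is bounded below on the boundary. The Phragmén–Lindelöf principle for a right angle, which allows any growth exponent below 2, shows that $d$ is bounded below [10]. The minimum principle in the half-plane with $S$ removed then gives
$$
d\ge0 . \tag{12}
$$

We now insert the function $u$ of a paired state into Eq. (8). Put $\varphi=\chi_Rs$ and $\tilde\varphi(E)=\varphi(-\bar E)$. Folding the plane with property (ii) gives
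$$
\int u\nabla^2\varphi=\frac12\int L\nabla^2\varphi+\int_{t>0}\Big(\gamma_1-\frac L2\Big)\nabla^2(\tilde\varphi-\varphi).
$$
Both $\gamma_1-L/2$ and $\tilde\varphi-\varphi$ vanish on the imaginary axis. The first is continuous and the second is Lipschitz, so Green's formula produces no boundary term. Since $\nu_L$ is even, the right side equals
$$
2\pi\int_{t>0}\varphi\,d\nu_L+2\pi\int_{t>0}(\tilde\varphi-\varphi)\,d\nu_1 .
$$
Letting $R\to\infty$ yields the sum rule
$$
\boxed{\,F[W,\Delta]-F_*=\int_0^\infty s\,d\nu_L+\int_{t>0}d(E)\,d\nu_1+\int_Sw\,u\,dt\ \ge\ 0.\,} \tag{13}
$$
Each term is non-negative by property (i) and Eqs. (10) and (12). The inequality holds for all smooth periodic $W$ and complex $\Delta$.

We also need the case in which the two partners see different potentials $W_1$ and $W_2$. We reduce it to Eq. (13) with a determinant form of Lieb's spin-reflection argument [15]. Discretize $z$, and put $A_j=h_j-i\omega$. The Cauchy–Binet formula gives
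$$
\det\begin{pmatrix}A_1&\Delta\\-\bar\Delta&A_2^\dagger\end{pmatrix}=\sum_{|I|=|J|}\Delta_I\bar\Delta_J\;a^{(1)}_{JI}\,\overline{a^{(2)}_{JI}},\qquad a^{(j)}_{JI}=\det A_j\,\det(A_j^{-1})_{J,I}.
$$
Here $I$ and $J$ are sets of sites and $\Delta_I=\prod_{z\in I}\Delta(z)$. We bound $|\Delta|$ by the smooth function $\Delta_\epsilon=(|\Delta|^2+\epsilon)^{1/2}$ and apply the Cauchy–Schwarz inequality. Taking the continuum limit and summing over frequencies gives
$$
\Phi[W_1,W_2,\Delta]\ge\tfrac12\Phi[W_1,\Delta_\epsilon]+\tfrac12\Phi[W_2,\Delta_\epsilon]. \tag{14}
$$

**Results**

Let $W_*$ be the minimizing potential, which is constant or of the form (6). The normal state $U=W_*(z)+\mu$, $\Delta=0$ has $\Omega=F_*$.

**Theorem.** *For every $g>0$, every $\mu$ and every $T>0$:*

*(a) $\Omega\ge F_*$ for every unpaired state, with arbitrary $U(\mathbf x,z)$.*

*(b) $\Omega\ge F_*$ whenever $U$ and $\Delta$ are periodic across the field with one flux quantum (two vortices) per cell. The shape of the cell and the dependence on $z$ are arbitrary.*

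*(c) In case (b), $\Omega>F_*$ if $\Delta=\Delta(z)\phi(\mathbf x)\not\equiv0$ and $\phi$ is an Abrikosov lattice of any shape.*

*(d) $\Omega\ge F_*$ whenever $U=U(z)$ and $\Delta=\Delta(z)\phi(\mathbf x)$, for any arrangement $\phi$ of vortices.*

*(e) The inverse static pair $t$-matrix of the state $W_*$, meaning the Hessian of $\Omega$ in $\Delta$, is non-negative on all pair modes.*

*Proof.* (a) The function $f(t)=-2T\ln(1+e^{-\beta t})$ is concave. For $H=-\partial_z^2-\mu+U$, Jensen's inequality gives ${\rm Tr}f(PHP)\ge{\rm Tr}\,Pf(H)P$, with both traces taken in the LLL. Since $P(\mathbf x,\mathbf x)=n_\phi$, the potential $\Omega$ is at least the average over $\mathbf x$ of $F[U(\mathbf x,\cdot)-\mu,0]$. Equation (13) completes the argument.

(b) The LLL has one magnetic Bloch state for each $\mathbf k$. So $\hat U$ is diagonal, and $\hat\Delta$ couples $\mathbf k$ to a single partner $\bar{\mathbf k}$. The operator $D$ splits into one-dimensional blocks with fields $W_{\mathbf k}$, $W_{\bar{\mathbf k}}$ and $\Delta_{\mathbf k}$. We apply Eq. (14) to each block and use Eqs. (2) and (13). Then we let $\epsilon\to0$.

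(c) Suppose that equality holds. Equation (2) forces $U=U(z)$. The blocks have $\Delta_{\mathbf k}=\theta(\mathbf k)\Delta(z)$, where $\theta$ is a Gaussian times a theta function and has zeros [2,5]. Every block must attain $F_*$, so $F[W,\tau\Delta]=F_*$ on an interval of $\tau$. At $T>0$ this function is real-analytic in $\tau$, so it is constant for all $\tau$. But Eq. (13) with coupling $2c$ gives
$$
F[W,\tau\Delta]\ge F_*\big|_{2c}+\tau^2\langle|\Delta|^2\rangle/c ,
$$
which diverges as $\tau\to\infty$. This is a contradiction.

(d) Here $\hat U$ is proportional to the identity across the field. A singular value decomposition of $\hat\phi$ splits $D$ into blocks of the form (3). Equations (2) and (13) then apply.

(e) In the state $W_*$ the Green's function is proportional to the identity across the field. By Eq. (2), the Hessian is at least the sum of the one-dimensional Hessians of the matrix elements $\Delta_{mn}(z)$. Each is non-negative by Eq. (13), first for wave vectors commensurate with $W_*$ and then for all wave vectors by continuity. ∎

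Because these bounds hold for every $\mu$, a Legendre transform carries them over to fixed density, with phase coexistence allowed.

The theorem bears directly on the proposal of Ref. [4]. The condensation condition used there is the Gor'kov gap equation for an Abrikosov lattice whose amplitude is the pseudogap. Its kernel decreases with that amplitude. Whenever the condition can be met, the underlying uniform state is therefore unstable to pairing. By (e), that uniform state cannot be the minimizer.

In particular, $W_*$ is non-uniform whenever the best uniform state is unstable to pairing. For $\mu>0$ this is so at all sufficiently low temperatures, since $\chi_{\rm p}$ diverges as $T\to0$.

The band edges of a non-uniform $W_*$ obey three equations:
$$
\frac{c}{4\pi}\int_S\frac{n\,\eta\,dt}{|\varrho|}=1,\qquad
\int_{e_1}^{e_2}|\varrho|\,\Psi\,dt=0,\qquad
\langle W_*\rangle+\mu=-c\int n\,d\nu_S . \tag{15}
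$$
The first matches the large-$E$ behavior of Eqs. (7) and (11). The second states that $s(e_1)=s(e_2)$. The third is stationarity under a constant shift of $W$.

As $T\to0$ with the Fermi level in the gap, the first equation becomes $\lambda=cK(1-m)/2\pi$. This is the one-gap solution of Ref. [9]. Each period holds a filled Landau level of both spins, as in the weak-coupling picture of Ref. [6].

The dilute limit gives an elementary check. An isolated layer with orbital $\sqrt{\lambda/2}\,{\rm sech}\,\lambda z$ has energy $2\lambda^2/3-c\lambda/3$ per pair. The minimum is $-c^2/24$, at $\lambda=c/4$, in agreement with Eq. (15). An isolated dimer has relative Hamiltonian $-2\partial_z^2-(c/2)\delta(z)$ and exact energy $-c^2/32$. The layer is more strongly bound by a factor of $4/3$. This last comparison holds for the full LLL Hamiltonian, since the layer energy is a variational upper bound.

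**Conclusions**

We have found the optimal unpaired state of the attractive LLL Fermi gas and shown that it lies below every Abrikosov lattice. The result holds from weak attraction to the dilute limit of bound pairs, and at every temperature. The non-uniform normal state anticipated in Ref. [4] exists, but its modulation runs along the field. It is uniform across the field, and it has no pairing instability.

Three limitations remain. The theory is variational over singlet Gaussian states in a single Landau level, so it omits fluctuations beyond those states and Landau level mixing. Finite-amplitude paired states outside (b) and (d), such as general entangled vortex lines, are not excluded, although (e) excludes any quadratic instability toward them. Finally, (e) gives non-negativity, without a lower bound on the gap of the non-condensed pairs.

For cold gases in this regime, the theory predicts layers perpendicular to the effective field, with period $2K(m)/\lambda$. They should be sought by imaging from the side, since an image taken along the field would be uniform.
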